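\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\bf H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Stability of magnetic transport]{On Stability of Magnetic Transport along a Straight Current}
\author{Claude}
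\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional Schr\"odinger operators with a translationally invariant magnetic potential of constant direction, such as that of a straight current, and change them arbitrarily inside an infinite cylinder. The perturbation need not be small, regular, periodic or decaying along the cylinder. For a large class of fields we prove that the absolutely continuous spectrum cannot be destroyed above an explicit energy, which is zero for a current. It keeps infinite multiplicity, and all but finitely many channels carry the particle in one direction. For nondegenerate random potentials of any strength the spectrum above this energy is purely absolutely continuous. The magnetic confinement, however, is lost: the particle leaves every cylinder.
\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
Write $x=(x_\perp,x_3)\in\R^2\times\R$ and $r=|x_\perp|$. Let $A(x)=(0,0,-a(x_\perp))$, where $a\to+\infty$ as $r\to\infty$. The basic example, $a=b_0\ln r$, describes a current flowing along the $x_3$-axis. The Fourier transform in $x_3$ turns $\HH_0=(i\nabla+A)^2$ into the direct integral of the operators
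\begin{equation}\label{Hp}
H(p)=-\Delta+(a+p)^2,\qquad p\in\R,
\end{equation}
acting in $L^2(\R^2)$. Their eigenvalues, as functions of $p$, are the dispersion curves.

For radial $a$ these operators were studied by Yafaev \cite{Y1,Y2}. The spectrum of $\HH_0$ is absolutely continuous. A particle stays at a bounded distance from the axis and travels along it with velocities given by the slopes of the dispersion curves. If $a'(r)=b_0r^{-\delta}$ with $b_0>0$ and $0\le\delta\le1$, the slopes are positive for all nonzero angular momenta. For the current ($\delta=1$) they are all positive, so that every state moves along with the current.

These conclusions are derived from the conservation of $p$. An actual wire is a rough obstacle surrounded by impurities, and nothing is conserved except the energy. Since the motion is essentially one-dimensional, one might expect Anderson localization. Our goal is to find out which of the conclusions survive when $\HH_0$ is changed arbitrarily in a tube $r\le r_0$.

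\medskip

{\bf 1.2.}
The known results on stability of magnetic transport under non-decaying perturbations are two-dimensional. For quantum Hall edges with weak disorder, absolute continuity between the Landau levels was proved by Mourre estimates in \cite{dBP,FGW}; see \cite{EJK} for a parabolic channel. Bols and Werner \cite{BW}, using an index theorem of \cite{ABJ}, showed that a nonzero Hall conductance forces absolutely continuous edge spectrum throughout a bulk gap. The closest result to ours is that of Becker and Yang \cite{BY}, who bound the absolutely continuous multiplicity from below by the bulk index in a mobility gap. For the operators $\HH_0$ themselves we know only of work on perturbations decaying along the axis \cite{BP}, and on the unperturbed problem (see \cite{Ge} and references therein).

The index arguments need an insulating bulk and a finite index. Here there is neither. The field of a current tends to zero at infinity, there is no gap far from the axis, and infinitely many channels are open at each positive energy. Nor can the distant channels be treated by ordinary perturbation theory. They are coupled to the tube weakly but for an infinite time, and we shall see that this can change the motion completely.

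\medskip

{\bf 1.3.}
In Section 2 we define the perturbed operators $\HH$. They may contain any potential bounded from below, any magnetic potential and any Dirichlet obstacle, all lying in a tube. No rotational symmetry is required of $a$. Our main assumption, called (M), is that in the energy range considered the dispersion curves do not decrease for large negative $p$. Then the limit
\begin{equation}\label{N}
N(E)=\lim_{p\to-\infty}\#\{\text{eigenvalues of $H(p)$ below $E$}\}\in\{0,1,\dots,\infty\}
\end{equation}
exists. In Section 3 we check (M) for all fields asymptotic to $a'=b_0r^{-\delta}$, $0<\delta\le1$, and, away from the Landau levels, for $a=b_0r$. In these examples $N(E)=\infty$ above $b_\infty$, the limiting strength of the field. They include every system of parallel currents in a tube with positive total intensity.

In Sections 5 and 6 we prove the following.
\begin{itemize}
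\item For {\it every} perturbation in a tube, $\HH$ has absolutely continuous spectrum of multiplicity at least $N(E)$ at almost every $E$, carried by states which move to $x_3=+\infty$. Only finitely many channels move backwards (Theorem~\ref{main}).
\item If $N(E)=0$, a potential in a tube removes all the spectrum below $E$. So in the examples the part of the spectrum that cannot be destroyed is exactly $[b_\infty,\infty)$ (Corollary~\ref{cor}).
\item For nondegenerate random potentials of any strength, the spectrum in $[b_\infty,\infty)$ is almost surely purely absolutely continuous (Theorem~\ref{pure}). For the straight current every state of positive energy moves in the direction of the current (Corollary~\ref{wire}).
\item The same disorder, however weak, destroys the confinement: the particle leaves every cylinder $r<R$ (Theorem~\ref{escape}). Its distance from the axis grows more slowly than any power of $t$ (Lemma~\ref{prop}).
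\end{itemize}

The main construction is in Section 4. We find a bounded observable which behaves like $\one_{\{x_3>0\}}$ near the tube and whose time derivative is positive up to a trace class operator. To this end the cut $x_3=0$ is averaged in time and stretched, more and more as $p\to-\infty$. A sum rule (Lemma~\ref{vel}) shows that polynomial scales suffice, whatever the spacing of the dispersion curves, whereas the coupling to the tube decays faster than any power.

Several ideas are borrowed. Positive commutators of bounded operators go back to Putnam and Kato \cite{K2}, time averaging of the velocity is used as in \cite{AK}, and the splitting into left and right channels comes from \cite{DS}. Lemma~\ref{wave} follows the stationary scheme of \cite[Chapter 5]{Y3}. Theorem~\ref{pure} is a continuum analogue of a theorem of Jak\v si\'c and Last \cite{JL} on rank one disorder. The use of long clean stretches is in the spirit of \cite{LS}, and the last step in the proof of Theorem~\ref{escape} is a version of the Deift--Simon inequality \cite{DeS}.

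We do not treat perturbations that decay slowly in $r$, such as the stray field of a bent wire. We also do not know to what extent (M) can be relaxed.

\section{Hamiltonians and their comparison}

{\bf 2.1.}
Throughout the paper $a\in L^2_{\rm loc}(\R^2)$ is real, bounded from above on bounded sets, and locally bounded outside a finite set. We assume that for large $r$ either
\begin{equation}\label{A}
cr^\alpha\le a\le Cr^\beta\quad(0<\alpha\le\beta)\qquad\text{or}\qquad c\ln r\le a\le C\ln r .
\end{equation}
Here and below $C,c$ are positive constants, $\la s\ra=(1+|s|^2)^{1/2}$, and $\|\cdot\|_q$ is the norm of the Schatten class $\fS_q$. We put $D=-i\partial/\partial x_3$. A function $S(p)$ whose values are operators in $L^2(\R^2)$ is identified with the operator $S(D)$ in $L^2(\R^3)$.

The operators \eqref{Hp} form an analytic family of type (B) with compact resolvent. Hence they have orthonormal bases of real eigenfunctions $\psi_j(p)$ with eigenvalues $\mu_j(p)$, all analytic on $\R$ \cite[Chapter VII]{K1}. We denote by $\lambda_1(p)\le\lambda_2(p)\le\cdots$ the same eigenvalues in increasing order. By \cite[Proposition 3.3]{Y2}, $\lambda_1(p)\to\infty$ as $p\to+\infty$. So no $\mu_j$ is constant, and $L^2(\R^3)=\fH_0^+\oplus\fH_0^-$, where $\fH_0^\pm$ is spanned by the vectors $w(p)\psi_j(p)$ with $\pm\mu_j'>0$ on the support of $w\in C_0^\infty$. Integration by parts in $p$ gives
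\begin{equation}\label{free}
\lim_{|t|\to\infty}\|\one_{\{\pm tx_3<0\}}e^{-it\HH_0}u\|=0,\qquad u\in\fH_0^\pm .
\end{equation}
The multiplicity of $\HH_0$ on $\fH_0^\pm$ is the number $N_\pm(E)$ of pairs $(j,p)$ with $\mu_j(p)=E$ and $\pm\mu_j'(p)>0$. We consider energies in an open set $\cI$ with the following property.

\smallskip
\noindent{\bf (M)} {\it For every compact interval $I\subset\cI$ there is $p_I$ such that $\mu_j'(p)\ge0$ whenever $p\le p_I$ and $\mu_j(p)\in I$.}
\smallskip

For $E\in\cI$ the number of eigenvalues below $E$ is then monotone for large negative $p$, so the limit \eqref{N} exists. Counting crossings, we get
\begin{equation}\label{Npm}
N_-(E)<\infty,\qquad N_+(E)=N(E)+N_-(E)\qquad\text{for a.e. }E\in\cI.
\end{equation}

\medskip

{\bf 2.2.}
Let $\tilde A\in L^2_{\rm loc}(\R^3)^3$ and $V\in L^1_{\rm loc}(\R^3)$ be real and vanish for $r>r_0$. Suppose that $V\ge-c_0$, where $c_0\ge0$, and let ${\mathcal O}$ be a closed subset of $\{r\le r_0\}$. We call the operator $\HH$ in $L^2(\R^3\setminus{\mathcal O})$ a {\it tube perturbation} of $\HH_0$ if its form is the closure of
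\[
\int\big(|(i\nabla+A+\tilde A)u|^2+V|u|^2\big)dx,\qquad u\in C_0^\infty(\R^3\setminus{\mathcal O}).
\]
Let ${\mathcal F}$ be the class of smooth real functions on $[-c_0,\infty)$ with bounded support. For $f\in{\mathcal F}$ we extend $f(\HH)$ by zero to $L^2(\R^3)$. Let $\chi_j$, $j\in\Z^3$, be the indicator of $j+[0,1)^3$.

\begin{lemma}\label{loc}
For $f\in{\mathcal F}$ and all $n$,
\begin{gather}
\|\chi_jf(\HH)\|_2\le C,\qquad\|\chi_jf(\HH)\chi_l\|\le C_n\la j-l\ra^{-n},\label{l1}\\
\|\chi_j(f(\HH)-f(\HH_0))\chi_l\|_1\le C_n\la j-l\ra^{-n}\la l_\perp\ra^{-n}.\label{l2}
\end{gather}
The constants depend only on $f,n,c_0,r_0$. Along a sequence of perturbations $\HH_0+V$ with $V\to0$ locally uniformly, the left-hand side of \eqref{l2} tends to zero.
\end{lemma}

\begin{proof}
By the diamagnetic inequality the kernel of $e^{-t(\HH+c_0)}$ is dominated by the free heat kernel. This gives the first bound. It also implies that $\cos(t\sqrt{\HH+c_0})$ propagates supports with speed at most one \cite{Si}. By uniqueness for the wave equation, two such propagators agree on a given function until its support can reach the set where the coefficients differ. Now
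\[
f(\HH)=\int_\R\varrho(t)\cos\big(t\sqrt{\HH+c_0}\big)dt
\]
with a Schwartz function $\varrho$. This proves the second bound in \eqref{l1}, as well as \eqref{l2} and the last assertion with the operator norm in place of $\|\cdot\|_1$. Interpolating with the Hilbert--Schmidt bound, we get the same statements in $\fS_3$.

Finally, write $f=ff_1^2$ with $f_1\in{\mathcal F}$. Then $f(\HH)-f(\HH_0)$ is a sum of three triple products, each containing one difference. Insert $1=\sum\chi_j$ between the factors and use H\"older's inequality.
\end{proof}

From now on we fix a compact interval $I\subset\cI$ and a compact interval $I_0$ in its interior. We may suppose that $I\subset(-c_0,\infty)$ by increasing $c_0$. Choose a nondecreasing $\phi\in{\mathcal F}$ such that $\phi'$ is supported in $I$ and $\phi'=1$ near $I_0$. Put
\[
h_0=\phi(\HH_0),\qquad h(p)=\phi(H(p)),\qquad h=\phi(\HH),\qquad W=h-h_0 .
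\]
The spectral subspace of $\HH$ for $I_0$ is that of $h$ for $\phi(I_0)$, and on it $h$ and $\HH$ differ by a constant. So we may work with the bounded operators $h_0$ and $h$.

\section{Dispersion curves and group velocities}

{\bf 3.1.}
Fix $E_1\ge\max\{\sup I,0\}+1$. For $k\in\Z$ put $\Delta_k=[-k-1,-k+1]$ and
\[
d_k=\max_{|p+k|\le2}\#\{n:\lambda_n(p)\le E_1\}.
\]
Thus $d_k=0$ for large negative $k$. Set $\rho_k=\la k\ra^\gamma$ in the first case of \eqref{A} and $\rho_k=e^{\gamma|k|}$ in the second. If $\gamma$ is small and $M$ is large, then $\la k\ra\le\rho_k^M$ and, for large $k$,
\begin{equation}\label{rho}
a\le k/2\quad\text{for }r\le2\rho_k,\qquad a\ge2k\quad\text{for }r\ge\rho_k^M .
\end{equation}

\begin{lemma}\label{agmon}
We have $d_k\le C\rho_k^{2M}$. If $k$ is large, $p\in\Delta_k$, $\mu_j(p)\le E_1$ and $\psi=\psi_j(p)$, then
\begin{equation}\label{ag}
\int_{r<\rho_k}\big(|\nabla\psi|^2+(1+(a+p)^2)\psi^2\big)dx_\perp\le Ce^{-2\rho_k}.
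\end{equation}
If $f\in{\mathcal F}$ vanishes above $E_1$, then for all $k$, $n$ and $p\in\Delta_k$
\begin{equation}\label{der}
\|\la r\ra^{-n}f(H(p))\|\le C_n\rho_k^{-n},\quad\|\partial_p^nf(H(p))\|\le C_n,\quad\|\partial_p^nf(H(p))\|_1\le C_nd_k .
\end{equation}
\end{lemma}

\begin{proof}
For large $k$ the potential $(a+p)^2$ exceeds $E_1$ when $r\ge\rho_k^M$, so the bound on $d_k$ follows by Neumann bracketing. Estimate \eqref{ag} follows from \eqref{rho} and the Agmon identity
\[
\int\big(|\nabla(w\psi)|^2+((a+p)^2-\mu_j)w^2\psi^2\big)=\int|\nabla w|^2\psi^2,\qquad w=e^{(2\rho_k-r)_+}.
\]
Together they give the first bound in \eqref{der}. The second comes from the Helffer--Sj\"ostrand formula, because $H''=2$ and $\|H'(H+1)^{-1/2}\|\le2$, where $H'=2(a+p)$. For the third, note that $\partial_p^nf(H(p))$ is a limit of finite differences of rank at most $(n+1)d_k$.
\end{proof}

\medskip

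{\bf 3.2.}
The velocity $i[h_0,x_3]=h'(p)$ is not a positive operator even if all dispersion curves increase. We compare its time average with its diagonal part,
\[
v_T(p)=\frac1T\int_0^Te^{ith(p)}h'(p)e^{-ith(p)}dt,\qquad v_\infty(p)=\sum_\lambda\phi'(\lambda)P_\lambda H'(p)P_\lambda ,
\]
where $P_\lambda$ are the eigenprojections of $H(p)$. The eigenvalues of $H'(p)$ compressed to $\ran P_\lambda$ are the slopes of the curves $\mu_j$ passing through $(p,\lambda)$. So (M) gives $v_\infty(p)\ge0$ for $p\le p_I$. The next estimate requires no information on the distances between eigenvalues.

\begin{lemma}\label{vel}
For all $k$ and $T>0$,
\[
\int_{\Delta_k}\|v_T(p)-v_\infty(p)\|_2^2\,dp\le Cd_k^2T^{-1}.
\]
\end{lemma}

\begin{proof}
Use an eigenbasis of $H(p)$ corresponding to the $\lambda_n$. The matrix elements of $v_T$ and $v_\infty$ agree if $\lambda_j=\lambda_l$. If $\lambda_j<\lambda_l$, put $\sigma=\phi(\lambda_l)-\phi(\lambda_j)$. Then $h'_{jl}=\sigma(\lambda_l-\lambda_j)^{-1}H'_{jl}$, and for $\sigma\ne0$ the time average multiplies this by a number whose squared modulus is at most $2/(T\sigma)$. Since $\sigma\le C(\lambda_l-\lambda_j)$, and $\sigma=0$ if $\lambda_j>E_1$, we get
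\begin{equation}\label{off}
\|v_T-v_\infty\|_2^2\le\frac CT\sum_{\lambda_j\le E_1,\ \lambda_l>\lambda_j}\frac{|H'_{jl}|^2}{\lambda_l-\lambda_j}.
\end{equation}

By the variational principle, $\Sigma_n(p)=\lambda_1(p)+\dots+\lambda_n(p)-n(p+k)^2$ is an infimum of affine functions of $p$, and hence concave. Where $\lambda_n<\lambda_{n+1}$, second order perturbation theory gives
\[
-\Sigma_n''=2\sum_{j\le n<l}\frac{|H'_{jl}|^2}{\lambda_l-\lambda_j}.
\]
Each term in \eqref{off} occurs here for some $n\le d_k$, namely for the last $n$ with $\lambda_n=\lambda_j$. So the sum in \eqref{off} is at most $-\sum_{n\le d_k}\Sigma_n''$ almost everywhere.

By the minimax principle $\sqrt{\lambda_n(p)}$ is Lipschitz with constant one. Thus $|\Sigma_n(p)|\le Cn$ for $n\le d_k$ and $|p+k|\le2$. Concavity now yields $\int_{\Delta_k}(-\Sigma_n'')dp\le Cn$, and it remains to sum over $n$.
\end{proof}

\medskip

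{\bf 3.3.}
Let us verify condition (M) in the principal examples.

\begin{proposition}\label{ex}
$(i)$ Let $a_0'(r)=b_0r^{-\delta}$, where $b_0>0$ and $0<\delta\le1$. Suppose that $a\in C^4$ for large $r$ and
\[
\partial^\alpha(a-a_0)=o(r^{1-\delta-|\alpha|}),\qquad1\le|\alpha|\le4,\quad r\to\infty.
\]
Then {\rm(M)} holds with $\cI=\R$, and $N(E)=\infty$ for $E>b_\infty:=0$.

$(ii)$ If $a=b_0r$, then {\rm(M)} holds with $\cI=\R\setminus\{b_0,3b_0,5b_0,\dots\}$. On this set $N(E)=0$ for $E<b_\infty:=b_0$ and $N(E)=\infty$ for $E>b_\infty$.
\end{proposition}

\begin{proof}
(i) We use a nonradial form of the virial identity behind \cite[Theorem 4.3]{Y2}. Let $\vartheta(r)$ be smooth, equal to zero on a large disc and to one near infinity, and put $X=\vartheta x_\perp/(x_\perp\cdot\nabla a)$. Let $\psi$ and $\mu=\mu_j(p)$ be as in Lemma~\ref{agmon}. Multiplying the equation for $\psi$ by $2X\cdot\nabla\psi+\psi\dive X$ and integrating, we get
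\[
2\int\vartheta(a+p)\psi^2=2\int\sum_{i,l}\partial_iX_l\,\partial_i\psi\,\partial_l\psi-\frac12\int(\Delta\dive X)\psi^2 .
\]
By the Feynman--Hellmann formula and \eqref{ag}, the left-hand side is $\mu'+O(e^{-\rho_k})$. For $a=a_0$ and large $r$, the matrix $(\partial_iX_l)$ has eigenvalues $\delta b_0^{-1}r^{\delta-1}$ and $b_0^{-1}r^{\delta-1}$, while $\Delta\dive X=b_0^{-1}(1+\delta)(1-\delta)^2r^{\delta-3}$. Hence in general the symmetric part of this matrix is at least $cr^{\delta-1}$ for large $r$, and $\Delta\dive X=o(r^{-1-\delta})$. With $w=\la r\ra^{-1-\delta}$ and
\[
{\mathcal E}=\int\la r\ra^{\delta-1}|\nabla\psi|^2,\qquad{\mathcal N}=\int w\psi^2,
\]
we conclude from \eqref{ag} that
\begin{equation}\label{vir}
\mu'\ge c{\mathcal E}-o(1){\mathcal N}-Ce^{-\rho_k},\qquad k\to\infty.
\end{equation}

The field $Y=\vartheta r^{-2}x_\perp$ has zero divergence for large $r$. Therefore
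\[
c{\mathcal N}-Ce^{-\rho_k}\le\int(Y\cdot\nabla a)\psi^2=-2\int(a+p)\psi\,Y\cdot\nabla\psi+O(e^{-\rho_k}).
\]
The equation for $\psi$ gives $\int w(a+p)^2\psi^2\le\int(\mu w+\Delta w/2)\psi^2\le C{\mathcal N}$. So the last integral in the display is $O(\sqrt{{\mathcal E}{\mathcal N}})$. Moreover ${\mathcal N}\ge c\rho_k^{-2M}$, because by \eqref{rho} at least half of the mass of $\psi$ lies in $r\le\rho_k^M$. Thus ${\mathcal E}\ge c{\mathcal N}$, and \eqref{vir} shows that $\mu'>0$ for large $k$. Since $E_1$ is arbitrary, (M) follows.

Finally, $\nabla a\to0$ at infinity. So for $E>0$ the set where $(a+p)^2<E/2$ contains discs whose radii tend to infinity as $p\to-\infty$. Hence $N(E)=\infty$.

(ii) The curves with angular momentum $m\ne0$ are increasing \cite[Corollary 4.5]{Y2}. For each $m$ the $n$th curve tends to $(2n-1)b_0$ as $p\to-\infty$ \cite[Proposition 3.6]{Y2}. In particular, for large negative $p$ the curves with $m=0$ avoid any given compact subset of $\cI$. Since the lowest curve has $m=0$, all assertions follow.
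\end{proof}

\section{An almost monotone observable}

Put $\Lambda=\one_{\{x_3>0\}}$.

\begin{proposition}\label{F}
There are an operator $F$ with $0\le F\le1$, a bounded operator $Q\ge0$, an operator $K\in\fS_1$ and a number $n_0$ such that
\begin{gather}
i[h_0,F]=Q+K,\label{F1}\\
\la r\ra^{-n_0}\la x_3\ra^2(F-\Lambda)\quad\text{is bounded}.\label{F2}
\end{gather}
If $\mu_j'(p)\ge0$ for all $(j,p)$ with $\mu_j(p)\in I$, then $\|K\|_1$ can be made arbitrarily small.
\end{proposition}

\begin{proof}
Take $g\in{\mathcal F}$, equal to one up to $\sup I$ and to zero above $E_1$, such that $\tilde g=(1-g^2)^{1/2}$ is smooth. Take a real $\zeta\in C_0^\infty(-1,1)$ with $\sum_k\zeta^2(p+k)=1$, and set
\[
\Phi_k(p)=\zeta(p+k)g(H(p)),\qquad S_{k,t}(p)=\Phi_k(p)e^{-ith(p)}.
\]
Take a real $\theta\in C_0^\infty(-1,1)$ with $\int\theta^2=1$, and set
\[
\theta_L(x_3)=L^{-1/2}\theta(x_3/L),\qquad\Lambda_L(x_3)=\int_{-\infty}^{x_3}\theta_L^2(s)ds .
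\]
For a parameter $\varkappa\ge1$ put $\ell_k=\varkappa\rho_k^{2M}$, $T_k=\ell_k^7$ and $L_k=\ell_k^{31}$. Note that $d_k\le C\ell_k$ and $\ell_k\ge\varkappa\la k\ra$. We define
\[
F=\sum_kF_k+\tilde g(\HH_0)\Lambda\tilde g(\HH_0),\qquad F_k=\frac1{T_k}\int_0^{T_k}S_{k,t}^*\Lambda_{L_k}S_{k,t}\,dt .
\]
Since $\sum_k\Phi_k^2+\tilde g^2(\HH_0)=1$, the series converges strongly and $0\le F\le1$. Also, $1-F$ is given by the same formula with $\Lambda,\Lambda_L$ replaced by $1-\Lambda,1-\Lambda_L$.

\smallskip
{\it Proof of \eqref{F1}.}
The last term of $F$ commutes with $h_0$ because $\phi\tilde g=0$. Fix $k$ and write $T=T_k$, $L=L_k$. In the momentum representation $i[h_0,F_k]$ has the kernel
\[
m(p,p')\,\frac1{2\pi}\int e^{-i(p-p')x_3}\theta_L^2(x_3)dx_3,
\]
where
\[
m(p,p')=\frac1T\int_0^TS_{k,t}(p)^*\,\frac{h(p)-h(p')}{p-p'}\,S_{k,t}(p')\,dt .
\]
The function $m$ is supported in $\Delta_k^2$. By \eqref{der}, its derivatives of order at most four are $O(d_kT^4)$ in $\fS_1$. Hence
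\[
m(p,p')=\iint e^{isp+is'p'}\hat m(s,s')dsds',\qquad\iint(1+|s|+|s'|)\|\hat m\|_1dsds'\le Cd_kT^4 .
\]
With $\Pi_k=\one_{\Delta_k}(D)$ this means that
\[
i[h_0,F_k]=\iint\hat m(s,s')\otimes\Pi_k\theta_L(x_3+s)e^{i(s+s')D}\theta_L(x_3-s')\Pi_k\,dsds' .
\]
In $L^2(\R)$ we have $\|\Pi_kw(x_3)\|_2\le\|w\|_{L^2}$. So $[h_0,F_k]\in\fS_1$. Since $\|\theta_L(\cdot+s)-\theta_L\|_{L^2}\le C|s|/L$, removing the shifts gives
\begin{equation}\label{e1}
\big\|i[h_0,F_k]-\Pi_k\theta_Lm(D,D)\theta_L\Pi_k\big\|_1\le Cd_kT^4L^{-1}\le C\ell_k^{-2}.
\end{equation}

On the diagonal, $m(p,p)=\Phi_kv_T\Phi_k$. Put $Q_k=\Pi_k\theta_L\Phi_kv_\infty\Phi_k\theta_L\Pi_k$. For self-adjoint $S(p)$ one has $\|\theta_LS(D)\theta_L\|_1\le(2\pi)^{-1}\int\|S(p)\|_1dp$, as is seen by splitting $S$ into its positive and negative parts. Since $\|\Phi_k(p)\|_2\le d_k^{1/2}$, Lemma~\ref{vel} yields
\begin{equation}\label{e2}
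\big\|\Pi_k\theta_Lm(D,D)\theta_L\Pi_k-Q_k\big\|_1\le Cd_k^{3/2}T^{-1/2}\le C\ell_k^{-2}.
\end{equation}
The $Q_k$ are trace class and uniformly bounded in operator norm, and the intervals $\Delta_k$ have bounded overlap. By (M), $Q_k\ge0$ for all but finitely many $k$. Let $Q$ be the sum of the nonnegative $Q_k$. Then \eqref{F1} follows from \eqref{e1} and \eqref{e2}. If no curve decreases in $I$, all $Q_k$ are nonnegative and $\|K\|_1\le C\varkappa^{-2}$.

\smallskip
{\it Proof of \eqref{F2}.}
We have $F-\Lambda=(1-\Lambda)F-\Lambda(1-F)$. The two terms are similar, and we consider the first. If $S(p)$ has bounded derivatives, then
\begin{equation}\label{sep}
\|\one_{\{x_3<y\}}S(D)\one_{\{x_3>y+s\}}\|\le s^{-5}\sup_p\|S^{(5)}(p)\|,\qquad s>0 .
\end{equation}
Indeed, up to a unimodular constant the kernel of $S^{(5)}(D)$ is that of $S(D)$ times $(x_3'-x_3)^5$, and $4!\,(x_3'-x_3)^{-5}=\int_0^\infty\tau^4e^{\tau x_3}e^{-\tau x_3'}d\tau$ for $x_3'>x_3$.

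By a dyadic decomposition, \eqref{sep} shows that $\la x_3\ra^2(1-\Lambda)\tilde g(\HH_0)\Lambda$ is bounded. For $X_k=(1-\Lambda)F_k$ it gives $\|\la x_3\ra^4X_k\|\le C(T_k+L_k)^4$. On the other hand, $\|\la r\ra^{-2n}X_k\|\le C_n\rho_k^{-2n}$ by \eqref{der}. The Schwarz inequality now implies
\[
\|\la r\ra^{-n}\la x_3\ra^2X_k\|\le C_n\ell_k^{62}\rho_k^{-n},
\]
which is summable if $n$ is large.
\end{proof}

By \eqref{l2}, the operators $W\la r\ra^{n_0}\la x_3\ra^{-2}$ and $(1-\Lambda)W\Lambda$ are trace class. Combining this with \eqref{F2}, we obtain
\begin{equation}\label{WF}
W(F-\Lambda),\quad W\Lambda(F-\Lambda),\quad[W,\Lambda],\quad[W,F]\ \in\ \fS_1 .
\end{equation}

\section{Spectral analysis and asymptotic time evolution}

{\bf 5.1.}
For bounded vector functions we write $f(t)\sim\tilde f(t)$ as $t\to\pm\infty$ if
\[
\lim_{T\to\infty}\frac1T\int_0^T\|f(\pm t)-\tilde f(\pm t)\|^2dt=0 .
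\]
Abel means may equally be used here. We call absolutely continuous vectors $u_1,\dots,u_n$ {\it admissible} for a self-adjoint operator $h'$ if the matrix of their spectral densities is at most the identity almost everywhere. Multiples of admissible vectors are dense in $\fH_{ac}(h')$. Plancherel's theorem gives Rosenblum's inequality
\begin{equation}\label{ros}
\sum_j\int_\R\la e^{-ith'}u_j,Xe^{-ith'}u_j\ra dt\le2\pi\tr X,\qquad X\ge0 .
\end{equation}
In the next lemma $h'$ and $h''$ are arbitrary bounded self-adjoint operators, and $\equiv$ means equality modulo $\fS_1$.

\begin{lemma}\label{wave}
Let $i[h',F]\equiv i[h'',F]\equiv Q$. Let $J$ be bounded, and suppose that $i(h''J-Jh')\equiv Q$ or $i(h''J-Jh')\equiv-Q$. Then there are bounded operators $\cW_\pm=\cW_\pm(h'',h';J):\fH_{ac}(h')\to\fH_{ac}(h'')$ such that $h''\cW_\pm=\cW_\pm h'$ and
\begin{equation}\label{wo}
Je^{-ith'}u\sim e^{-ith''}\cW_\pm u,\qquad t\to\pm\infty .
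\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{wo} determines $\cW_\pm u$, and it implies linearity, boundedness and intertwining. So it suffices to establish it for admissible $u$. We take the upper sign.

Let $K_0$ be the sum of the moduli of the three trace class remainders and of their adjoints, and put $S=(Q+K_0)^{1/2}$. Then $h''J-Jh'=SBS$ with a bounded $B$, and
\begin{equation}\label{S}
S^2\le i[h',F]+2K_0,\qquad S^2\le i[h'',F]+2K_0 .
\end{equation}
Let $R',R''$ be the resolvents of $h',h''$ at $E+i\eta$, $\eta>0$. By \eqref{S} and \eqref{ros}, $\int\|Se^{-ith'}u\|^2dt<\infty$. Hence $y_\eta(E)=BSR'u$ belongs to the vector Hardy class and has a strong limit $y(E)$ as $\eta\to0$ for a.e.\ $E$.

Next, $|\la\psi,[h'',F]\psi\ra|\le2\|\psi\|\,\|(h''-E)\psi\|$. Applying \eqref{S} to $\psi=(R'')^*w$, we get
\begin{equation}\label{ws}
\eta\|R''S\|^2\le2+2\tr(K_0\im R'').
\end{equation}
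The trace is the Poisson integral of a finite measure, up to a constant. So the right-hand side stays bounded as $\eta\to0$ for a.e.\ $E$.

Let $Z(E)v$ be the component at $E$ of the absolutely continuous part of $v$ in a spectral representation of $h''$. For fixed $v,v'$ and a.e.\ $E$,
\[
\pi^{-1}\eta\la R''v,R''v'\ra\to\la Z(E)v,Z(E)v'\ra .
\]
Use this for the vectors $Sy$, with $y$ in a countable dense set. By \eqref{ws}, the map $y\mapsto Z(E)Sy$ extends to a bounded operator $Z_S(E)$. Moreover, for each $v$ and a.e.\ $E$,
\begin{equation}\label{lim}
\pi^{-1}\eta\|R''(v+Sy_\eta(E))\|^2\to\|Z(E)v+Z_S(E)y(E)\|^2 .
\end{equation}

The resolvent identity reads $JR'u=R''(Ju+Sy_\eta)$. By \eqref{lim} and Fatou's lemma, the section $Z(E)Ju+Z_S(E)y(E)$ is square integrable. It defines a vector $w\in\fH_{ac}(h'')$. Now \eqref{lim} with $v=Ju-w$ shows that $\eta\|JR'u-R''w\|^2\to0$ for a.e.\ $E$. This function is dominated by $2\eta(\|J\|^2\|R'u\|^2+\|R''w\|^2)$, which converges in $L^1(\R)$ because $u$ and $w$ are absolutely continuous. Its integral therefore tends to zero. By Plancherel's theorem this is \eqref{wo} with $\cW_+u=w$.
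\end{proof}

\medskip

{\bf 5.2.}
Far from the axis $F$ differs from $\Lambda$ on long intervals of $x_3$. We show that this does not affect the time evolution.

\begin{lemma}\label{prop}
Let $u\in\ran\one_{I_0}(\HH)$, $u_t=e^{-ith}u$ and $\eps>0$. Then
\begin{equation}\label{p1}
\lim_{|t|\to\infty}\|\one_{\{r>|t|^\eps\}}u_t\|=0 .
\end{equation}
If $u$ is absolutely continuous, then as $t\to\pm\infty$
\begin{equation}\label{p2}
\one_{\{|x_3|<|t|^{1-\eps}\}}u_t\sim0,\qquad Fu_t\sim\Lambda u_t .
\end{equation}
\end{lemma}

\begin{proof}
The operator $P_k=\sum_{j>k}\Phi_j^2$ commutes with $h_0$. By \eqref{l2} and \eqref{der}, $\|WP_k\|\le C_n\rho_k^{-n}$ for all $n$. Hence
\[
\|P_ku_t\|\le\|P_ku\|+C_n|t|\rho_k^{-n}.
\]
Take the largest $k=k(t)$ with $\rho_k^M\le|t|^\eps$. Then $\rho_k\ge c|t|^{\eps/M}$, so that $P_ku_t\to0$.

Next, $\|(a+p)g(H(p))\|\le C$, and \eqref{rho} gives $\|\one_{\{r>\rho_k^M\}}\sum_{j\le k}\Phi_j^2\|\le C/k$. It remains to consider $\tilde g^2(\HH_0)u_t$. If $f\in C_0^\infty(I)$ equals one on $I_0$, then
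\[
\tilde g^2(\HH_0)u_t=(1-g^2(\HH_0))(f(\HH)-f(\HH_0))u_t .
\]
So $\la r\ra\tilde g^2(\HH_0)u_t$ is bounded in $t$ by Lemma~\ref{loc}. This proves \eqref{p1}.

In \eqref{p2} we may assume that $u$ is admissible and $\eps<1$. Let $G_T$ be the set where $r<T^{\eps/4}$ and $|x_3|<T^{1-\eps}$. By \eqref{ros} and \eqref{l1},
\[
\int_\R\|\one_{G_T}u_t\|^2dt\le2\pi\|\one_{G_T}\one_{I_0}(\HH)\|_2^2\le CT^{1-\eps/2}.
\]
With \eqref{p1} this gives the first relation. Thus $u_t$ is concentrated in the mean on the set where $r\le|t|^\eps$ and $|x_3|\ge|t|^{1/2}$. By \eqref{F2}, the norm of $F-\Lambda$ on functions supported there is $O(|t|^{\eps n_0-1})$. Taking $\eps$ small gives the second relation.
\end{proof}

\medskip

{\bf 5.3.}
Let $\fH^\pm$ consist of the vectors $u\in\one_\cI(\HH)\fH_{ac}(\HH)$ such that, for every $\eps>0$,
\[
\one_{\{\pm x_3<t^{1-\eps}\}}e^{-it\HH}u\sim0,\qquad t\to+\infty .
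\]
These are mutually orthogonal closed subspaces which reduce $\HH$. Let $m_\pm(E)$ be the spectral multiplicity of $\HH$ on $\fH^\pm$. Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(M)}, and let $\HH$ be any tube perturbation of $\HH_0$. Then:

$(i)$ $\one_\cI(\HH)\fH_{ac}(\HH)=\fH^+\oplus\fH^-$.

$(ii)$ $m_+(E)\ge N(E)$ for a.e.\ $E\in\cI$.

$(iii)$ The function $m_-$ is locally integrable on $\cI$, and so finite almost everywhere.

$(iv)$ Suppose that $\mu_j'(p)\ge0$ whenever $\mu_j(p)\in\cI$. Let $\HH=\HH_0+V$, where $V(x_\perp,x_3+s_n)\to0$ locally uniformly for some sequence $s_n\to-\infty$. Then $\fH^-=\{0\}$.
\end{theorem}

\begin{proof}
It suffices to consider energies in $I_0$. All subspaces below are restricted accordingly.

(i) By \eqref{F1} and \eqref{WF}, $i[h,F]\equiv Q$. So $P=\cW_+(h,h;F)$ exists, and $(Pu)_t\sim\Lambda u_t$ by \eqref{p2}. Since $\Lambda$ is an orthogonal projection, $P$ is self-adjoint and $\|Pu\|^2=\la u,Pu\ra$. Hence $P$ is an orthogonal projection too. By \eqref{p2} its range is $\fH^+$ and its kernel is $\fH^-$.

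(ii) Introduce the operator $h_1=h_0+\Lambda W\Lambda$, which is perturbed only for $x_3>0$. It follows from \eqref{WF} that
\begin{gather*}
i[h_1,F]\equiv i(hF-Fh_1)\equiv Q,\\
i\big(h_1(1-F)-(1-F)h_0\big)\equiv i\big(h_0(1-F)-(1-F)h_1\big)\equiv-Q .
\end{gather*}
So Lemma~\ref{wave} provides the operators
\[
\cW_1=\cW_-(h_1,h_0;1-F),\quad\cW_2=\cW_+(h,h_1;F),\quad\cW_3=\cW_+(h_0,h_1;1-F).
\]
Apply \eqref{p2} to $\HH_0$ and use \eqref{free}. We find that $\cW_1$ is isometric on $\fH_0^+$, and that $P_0=\cW_+(h_0,h_0;1-F)$ is the projection onto $\fH_0^-$. Consider the map
\[
\fH_0^+\ni u\mapsto(P\cW_2\cW_1u,\ P_0\cW_3\cW_1u)\in\fH^+\oplus\fH_0^- ,
\]
which sends an incoming wave to its transmitted and reflected parts. It intertwines $h_0$ with $h\oplus h_0$.

This map is injective. Indeed, if both components vanish, then $w_t=e^{-ith_1}\cW_1u$ satisfies $F^2w_t\sim0$ and $(1-F)^2w_t\sim0$ as $t\to+\infty$. Since $F^2+(1-F)^2\ge1/2$, we get $\cW_1u=0$, and so $u=0$. The isometric factor in the polar decomposition of the map also intertwines. Therefore $N_+(E)\le m_+(E)+N_-(E)$ almost everywhere, and (ii) follows from \eqref{Npm}.

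(iii) Let $F_s$ and $K_s$ be the translates of $F$ and $K$ by $s$ along the axis. Then
\[
i[h,F_s]\ge-X_s,\qquad X_s=|K_s+i[W,F_s]| .
\]
The trace of $X_s$ is bounded in $s$, because the constants in \eqref{l2} are the same for all translates of $\HH$. By \eqref{F2}, $F_s\to1$ strongly as $s\to-\infty$. For fixed $s$, the proof of \eqref{p2} gives $F_su_t\sim\Lambda u_t$.

Let $u_1,\dots,u_n\in\fH^-$ be admissible. The mean of $\la e^{-ith}u_j,F_se^{-ith}u_j\ra$ tends to zero as $t\to+\infty$. Integrating the derivative of this function and using \eqref{ros}, we obtain $\sum_j\la u_j,F_su_j\ra\le2\pi\tr X_s$. The $u_j$ can be chosen so that $\sum_j\|u_j\|^2=\int_{I_0}\min\{m_-,n\}dE$. Consequently
\begin{equation}\label{back}
\int_{I_0}m_-(E)dE\le2\pi\liminf_{s\to-\infty}\tr X_s<\infty .
\end{equation}

(iv) The last assertion of Lemma~\ref{loc} and dominated convergence give $\|[W,F_{s_n}]\|_1\to0$. So the integral in \eqref{back} is at most $2\pi\|K\|_1$, which is arbitrarily small by Proposition~\ref{F}.
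\end{proof}

\begin{corollary}\label{cor}
For the fields of Proposition~$\ref{ex}$, every tube perturbation has absolutely continuous spectrum of infinite multiplicity at a.e.\ $E>b_\infty$, with $m_+(E)=\infty$ and $m_-(E)<\infty$. Conversely, for any $a$ and any $E>0$ with $N(E)=0$ there is a bounded potential $V$ supported in a tube such that $\HH_0+V\ge E$.
\end{corollary}

\begin{proof}
Only the converse needs a proof. We have $H(p)\ge E$ for $p\le p_0$, say. Choose $r_0$ so that $a+p_0\ge\sqrt E$ for $r>r_0$, and put $V=E\one_{\{r\le r_0\}}$. Then $(a+p)^2+V\ge E$ for $p\ge p_0$.
\end{proof}

For example, let $a=\sum_jb_j\ln|x_\perp-y_j|$ describe finitely many parallel currents of arbitrary signs, with $\sum b_j>0$. After $a$ is smoothed in a disc, which is a tube perturbation, Proposition~\ref{ex} applies with $\delta=1$. So whatever is placed around the wires, the absolutely continuous spectrum contains $[0,\infty)$ with infinite multiplicity.

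\section{Random potentials}

{\bf 6.1.}
We now take $\HH=\HH_\omega=\HH_0+V_\omega$, where
\begin{equation}\label{V}
V_\omega(x)=\sum_{n\in\Z}\sum_{j\ge0}\omega_{n,j}\,q_j(x_\perp,x_3-n).
\end{equation}
The $\omega_{n,j}$ are independent and have a common absolutely continuous law with compact support. The real functions $q_j$ are supported in a fixed bounded set, and $\sum\|q_j\|_\infty<\infty$.

We require nondegeneracy in one ball $\cB$, near whose closure $a$ is bounded. Let ${\mathcal J}$ be the set of $j$ for which $q_j$ vanishes outside $\cB$. We assume that $q_0$ is a positive multiple of $\one_\cB$ and that
\begin{equation}\label{nd}
w\in L^1(\cB),\quad\int q_jw=0\ \text{ for all }j\in{\mathcal J}\qquad\Longrightarrow\qquad w=0 .
\end{equation}
For instance, small multiples of the indicators of the rational balls in $\cB$ will do. There is no restriction on the strength of $V_\omega$ in either direction.

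We use the following standard facts, valid for any bounded potential.

\smallskip
(a) A function in ${\sf H}^2_{\rm loc}$ satisfying locally $|\Delta\psi|\le C(|\nabla\psi|+|\psi|)$ on a connected open set is zero if it vanishes on an open subset \cite[Section 17.2]{H}. Solutions of $\HH\psi=E\psi$ in $\cB$ are continuous. So if two of them satisfy $\bar\psi_1\psi_2=0$, one of them is zero.

(b) The subspace $L^2(\cB)$ is cyclic for $\HH$. Otherwise there is $u\ne0$ of bounded spectral support such that $f(\HH)u$ vanishes on $\cB$ for all $f$. Then (a), applied in four dimensions to $\cosh(s\sqrt{\HH+c_0})u$ off the singular lines of $a$, gives $u=0$.

(c) Since $\one_\cB(\HH+c_0+1)^{-1}\in\fS_2$, trace class scattering theory applies \cite[Chapters 5--7]{Y3}. For a.e.\ $E$ the compact operator
\[
\Gamma(E)=\one_\cB(\HH-E-i0)^{-1}\one_\cB
\]
exists as a norm limit, and $\im\Gamma=\pi Z^*Z$. Here $Z=Z(E)$ maps $L^2(\cB)$ to the fibre at $E$ of the absolutely continuous spectral representation. For $j\in{\mathcal J}$ the wave operators of the pair $\HH$, $\HH+\tau q_j$ exist and are complete, and the scattering matrix is
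\begin{equation}\label{SM}
S_\tau(E)=1-2\pi i\tau Zq_j(1+\tau\Gamma q_j)^{-1}Z^* .
\end{equation}
By (b), $Z^*$ is injective for a.e.\ $E$. Its range lies in the closure of $\ran\im\Gamma$, and so consists of solutions of $\HH\psi=E\psi$ in $\cB$.

(d) If $f\in L^2(\cB)$ and $\Omega\subset\R$ has measure zero, then $\one_\Omega(\HH+\lambda\one_\cB)f=0$ for a.e.\ $\lambda$. This is spectral averaging \cite{CH}.

\begin{theorem}\label{pure}
Assume {\rm(M)}, and let $N(E)\ge1$ on $\cI$. Then, almost surely, $\HH_\omega$ has no singular spectrum in $\cI$. The same is true for any fixed Borel set that differs from $\cI$ by a set of measure zero.
\end{theorem}

\begin{proof}
In this proof $\Gamma$ refers to the operator $\HH^\circ_\omega$ in which $\omega_{0,0}$ is replaced by zero. By Theorem~\ref{main} and (c), $\im\Gamma(E)\ne0$ for a.e.\ $E\in\cI$. We claim that for a.e.\ $(E,\omega)$ with $E\in\cI$ the operator $1+\lambda\Gamma$ is invertible for all real $\lambda$.

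Granting this, for a.e.\ $\omega$ there is a null set $\Omega$, independent of $\omega_{0,0}$, such that the sandwiched resolvent of $\HH_\omega^\circ+\lambda\one_\cB$ has the finite limit $(1+\lambda\Gamma)^{-1}\Gamma$ on $\cI\setminus\Omega$, for every $\lambda$. The singular parts in $\cI$ of the spectral measures of vectors from $L^2(\cB)$ are then carried by $\Omega$. We may add any fixed null set to $\Omega$. Now (d) and (b) give the theorem.

Suppose the claim fails. On a set of $(E,\omega)$ of positive measure we can select measurably $\lambda\in\R$ and a unit vector $\varphi$ with $\varphi+\lambda\Gamma\varphi=0$. By Lusin's theorem the selection is continuous on a subset of positive measure. By Fubini's theorem, almost every point of this subset is non-isolated in it along every coordinate line. Fix such a point at which $\im\Gamma\ne0$.

Let $j\in{\mathcal J}$, $j\ne0$. Varying $\omega_{0,j}$ and using the resolvent identity, we find nonzero $\tau_n\to0$ and $\lambda_n\to\lambda$, $\varphi_n\to\varphi$ such that
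\[
\varphi_n+\Gamma f_n=0,\qquad f_n=(\lambda_n+\tau_nq_j)\varphi_n .
\]
The number $\la f_n,\Gamma f_n\ra=-\la f_n,\varphi_n\ra$ is real, and $\im\Gamma\ge0$. Hence $(\im\Gamma)f_n=0$ and $\varphi_n=-\Gamma^*f_n$. If $\psi$ is any vector with
\begin{equation}\label{psi}
\psi+\lambda\Gamma\psi\in\ran\im\Gamma ,
\end{equation}
it follows that
\[
\la\psi,(\lambda_n-\lambda+\tau_nq_j)\varphi_n\ra=\la\psi+\lambda\Gamma\psi,f_n\ra=0 .
\]
The choice $\psi=\varphi$ shows that $(\lambda_n-\lambda)/\tau_n$ has a finite limit. Dividing by $\tau_n$, we conclude that $\la\psi,q_j\varphi\ra=0$ for every solution $\psi\perp\varphi$ of \eqref{psi}. This is trivially true for $j=0$ as well. So $\bar\psi\varphi=0$ by \eqref{nd}.

As above, $\im\Gamma$ vanishes on $\ker(1+\lambda\Gamma^*)$. By the Fredholm alternative, $\ran\im\Gamma\subset\ran(1+\lambda\Gamma)$. Since $\im\Gamma\ne0$, there is a nonzero solution $\psi\perp\varphi$ of \eqref{psi}. Both $\psi$ and $\varphi$ solve $(\HH^\circ_\omega+\lambda-E)\psi=0$ in $\cB$. This contradicts (a).
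\end{proof}

\medskip

{\bf 6.2.}
For the unperturbed operator, $\sup_t\|\one_{\{r>R\}}e^{-it\HH_0}u\|\to0$ as $R\to\infty$, for every $u$. This confinement turns out to be unstable.

\begin{theorem}\label{escape}
Assume {\rm(M)}, and let $N(E)=\infty$ on $\cI$. Then, for all $R>0$ and $u\in L^2(\R^3)$,
\[
\lim_{T\to\infty}\frac1T\int_0^T{\mathbb E}\,\|\one_{\{r<R\}}e^{-it\HH_\omega}\one_\cI(\HH_\omega)u\|^2dt=0 .
\]
\end{theorem}

\begin{proof}
We may replace $\cI$ by $I_0$. Consider random operators that are covariant under integer shifts along the axis, and the trace per unit length
\[
{\mathcal T}(X)={\mathbb E}\tr\big(\one_{\{0<x_3<1\}}X\one_{\{0<x_3<1\}}\big),\qquad X\ge0 .
\]
Covariance gives ${\mathcal T}(X^*X)={\mathcal T}(XX^*)$. So conjugation by $e^{it\HH}$ is a unitary group for the Hilbert norm ${\mathcal T}(X^*X)^{1/2}$. Put
\[
X=\one_{I_0}(\HH)\one_{\{r<R\}}\one_{I_0}(\HH),\qquad X_T=\frac1T\int_0^Te^{it\HH}Xe^{-it\HH}dt .
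\]
By \eqref{l1}, ${\mathcal T}(X^2)\le{\mathcal T}(X)<\infty$. By von Neumann's ergodic theorem, $X_T$ converges in this norm to one and the same limit $\Xi$ as $T\to+\infty$ and as $T\to-\infty$. Along a subsequence $\pm T_n$ the convergence is almost surely strong. Thus $0\le\Xi\le1$, $\Xi$ commutes with $\HH$, and ${\mathcal T}(\Xi)<\infty$. We have to prove that $\Xi=0$.

By Theorem~\ref{pure}, $\Xi$ acts as multiplication by operators $\Xi(E)$ in the absolutely continuous spectral representation. Let us show that they are scalars. Fix $j\in{\mathcal J}$, and let $\omega'$ be obtained from $\omega$ by resampling $\omega_{0,j}$. Then $\HH_{\omega'}=\HH_\omega+\tau q_j$. Let $\cW_\pm$ be the usual wave operators of this pair. Almost surely they are unitary between the spectral subspaces for $I_0$. Since $\Xi$ is a time average in both directions,
\[
\cW_+^*\Xi_{\omega'}\cW_+=\Xi_\omega=\cW_-^*\Xi_{\omega'}\cW_- .
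\]
Hence $\Xi_\omega(E)$ commutes with the scattering matrix \eqref{SM}. For a.e.\ $\omega$ this holds along a sequence of nonzero $\tau\to0$. So, for a.e.\ $E$, the operator $\Xi(E)$ commutes with $Zq_jZ^*$ for all $j\in{\mathcal J}$.

If $\Xi(E)$ were not a scalar, we could take nonzero vectors $e_1,e_2$ in complementary spectral subspaces of it. The nonzero solutions $\psi_i=Z^*e_i$ would satisfy $\la\psi_1,q_j\psi_2\ra=0$ for all $j\in{\mathcal J}$. This contradicts \eqref{nd} and (a).

So if $\Xi_\omega\ne0$, then $\Xi_\omega\ge\eps\one_\Omega(\HH_\omega)$ for some $\eps>0$ and some $\Omega\subset I_0$ of positive measure. By Theorem~\ref{main}, for every $l$ there are admissible $u_1,\dots,u_l\in\ran\one_\Omega(\HH)$ with $\|u_j\|^2=|\Omega|$. Let $\beta\in C_0^\infty(-1,1)$, with $0\le\beta\le1$ and $\beta(0)=1$. Then $\|[\HH,\beta(x_3/n)]\one_{I_0}(\HH)\|\le C/n$. Consequently
\[
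\|\one_{\{|x_3|<n\}}e^{-it\HH}u_j\|\ge\|u_j\|/2\qquad\text{for }|t|\le cn
\]
and large $n$, where $c$ does not depend on $l$. Now \eqref{ros} gives
\[
2\pi\tr\big(\one_\Omega(\HH)\one_{\{|x_3|<n\}}\one_\Omega(\HH)\big)\ge cnl|\Omega|/2 .
\]
Since $l$ is arbitrary, $n^{-1}\tr(\one_{\{|x_3|<n\}}\Xi_\omega\one_{\{|x_3|<n\}})\to\infty$. But the expectation of this quantity is $2{\mathcal T}(\Xi)<\infty$. By Fatou's lemma, $\Xi_\omega=0$ almost surely.
\end{proof}

In particular, almost surely no nonzero solution with energies in $\cI$ is asymptotic to a solution of the unperturbed equation. Let us collect the results for the model of \cite{Y1}.

\begin{corollary}\label{wire}
Let $a=b_0\ln r$ with $b_0>0$, and let zero belong to the support of the law of the $\omega_{n,j}$. Then, almost surely, the spectrum of $\HH_\omega$ in $[0,\infty)$ is purely absolutely continuous and has infinite multiplicity. Moreover, for every $u\in\ran\one_{[0,\infty)}(\HH_\omega)$ and every $\eps>0$,
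\[
e^{-it\HH_\omega}u\sim\one_{\{x_3\ge t^{1-\eps},\ r\le t^\eps\}}e^{-it\HH_\omega}u,\qquad t\to+\infty .
\]
At the same time the particle leaves every fixed cylinder in the sense of Theorem~$\ref{escape}$.
\end{corollary}

\begin{proof}
All dispersion curves are increasing by \cite[Corollary 4.5 and Proposition 4.6]{Y2}. By the Borel--Cantelli lemma, the potential \eqref{V} almost surely satisfies the condition of Theorem~\ref{main}(iv). It remains to combine Proposition~\ref{ex}, Lemma~\ref{prop} and Theorems~\ref{main}, \ref{pure} and \ref{escape}, with $\cI=(0,\infty)$.
\end{proof}

\end{document}
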